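\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newlist{steps}{enumerate}{1}
\setlist[steps]{label=\textbf{(\arabic*)},listparindent=\parindent}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\U}{\mathrm U}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\app}{\mathrm{app}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cG}{\mathcal G}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\title{A Short Construction of Monopoles on\\ Asymptotically Cylindrical $3$-Manifolds}
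\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Wang and Kimura that an asymptotically cylindrical $3$-manifold with $b^1=b^2=0$ carries irreducible $\SU(2)$-monopoles of every positive charge and every large mass $m$. The proof includes their bound $O(m^{-5/4})$ on the distance to the approximate solution.

The linear theory is reduced to one inequality for real $1$-forms, which yields both the Dirac monopole and a uniform right inverse of the linearized equation. No Fredholm theory, patching of local inverses or Uhlenbeck gauge is needed. The perturbation is itself smooth, and the range of admissible weights is larger.
\end{abstract}

\tableofcontents

\section{Introduction}

Monopoles on a $3$-manifold $M$ correspond to translation-invariant instantons on $\R\times M$. This paper is about their existence when $M$ has a cylindrical end.

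\begin{definition}[Monopoles]
Consider a principal $\SU(2)$-bundle $P$ over an oriented Riemannian $3$-manifold. A \emph{configuration} $(A,\Phi)$ consists of a connection on $P$ and a section of the adjoint bundle $\mathfrak g_P$. It is a \emph{monopole} if $*F_A=d_A\Phi$, and it is \emph{irreducible} if $\pm1$ are the only gauge transformations fixing it.
\end{definition}

Taubes (\cite{JT}) obtained monopoles of every charge on $\R^3$ by gluing copies of the explicit solution of Prasad and Sommerfield (\cite{PS}). Gluing has since been carried out on asymptotically Euclidean and conical manifolds (\cite{Floer,Oliveira}), on $\R^2\times S^1$ (\cite{Foscolo}), and, with singularities, on rational homology spheres (\cite{Esfahani}). Wang and Kimura (\cite{WK}) treated the following geometry.

\begin{definition}[ACyl $3$-Manifolds]
Let $(M,g)$ be a complete connected oriented Riemannian $3$-manifold, and let $\rho:M\to(0,\infty)$ be smooth and proper. We call $M$ \emph{asymptotically cylindrical (ACyl)} of rate $\delta>0$, with \emph{distance function} $\rho$, if the complement of a compact set is identified with $(1,\infty)_\rho\times\Sigma$ for a closed surface $(\Sigma,g_\Sigma)$, in such a way that $g-g_C$ and each of its derivatives are $O(e^{-\delta\rho})$. Here $g_C=d\rho^2+g_\Sigma$.
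\end{definition}

We write $\mu_1$ for the first positive eigenvalue of the Laplacian on functions on $\Sigma$, and we give $\su(2)$ the inner product $-2\tr(XY)$.

\begin{definition}[Mass and Charge]
Suppose that $\Sigma$ is connected and that $|\Phi|=m+\kappa\rho+o(1)$ as $\rho\to\infty$, with $\kappa>0$. Then $m$ is the \emph{mass} of $(A,\Phi)$. Its \emph{charge} is the degree of $\Phi/|\Phi|:\{\rho=R\}\to S^2$, for large $R$, in any trivialization of $P$.
\end{definition}

Our aim is a simpler proof of the main theorem of \cite{WK}, which we obtain in a slightly stronger form. The approximate solution $(A_\app,\Phi_\app)$ and the space $\cH^1_\beta$ in the statement are those of \cite{WK}; see Definitions~\ref{def:app} and~\ref{def:spaces}.

\begin{theorem}[Existence of $\SU(2)$-Monopoles]\label{thm:main}
Suppose that $M$ is ACyl and $b^1(M)=b^2(M)=0$. Fix distinct points $p_1,\dots,p_n\in M$, where $n\ge1$, and a weight $\beta\in(-2\sqrt{\mu_1},0)$. There are constants $m_0$ and $C$ such that, for every $m\ge m_0$, there is a smooth pair $(a,\varphi)$ with
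\[
 \|(a,\varphi)\|_{\cH^1_\beta}\le Cm^{-5/4}
\]
for which $(A_\app+a,\Phi_\app+\varphi)$ is an irreducible $\SU(2)$-monopole of charge $n$ and mass $m$.
\end{theorem}

\begin{remark}
In \cite{WK} the weight satisfies $\max\{-\delta,-\sqrt{\mu_1}\}<\beta<0$, and the solution becomes smooth after a gauge transformation of class $L^2_{2,loc}$. Theorem~\ref{thm:main} contains that statement, with the identity as the gauge transformation. A separate theorem in \cite{WK} constructs Dirac monopoles on general ACyl manifolds. Of this we prove only the case needed here.
\end{remark}

The proof goes as follows.
\begin{itemize}
\item Section~\ref{sec:prelim} proves a weighted inequality for real $1$-forms, Lemma~\ref{lem:abelian}. It involves neither the bundle nor the mass.
\item Section~\ref{sec:dirac} obtains the Dirac monopole from this inequality by duality.
\item Section~\ref{sec:app} recalls the approximate solution and bounds its error.
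\item Section~\ref{sec:genuine} uses the inequality again to show that the adjoint $d_2^*$ of the linearized operator is bounded below on all of $M$, uniformly in $m$. The Riesz representation theorem and a contraction then give the monopole.
\end{itemize}

The main simplification is in the last step. In \cite{WK}, the linearized equation is solved separately on balls, for the longitudinal part of the exterior region, and for its transverse part, and the solutions are patched and corrected by a Neumann series. The longitudinal problem and the Dirac monopole each require an index computation in Lockhart--McOwen theory. We instead observe that the Weitzenb\"ock formula controls everything except a weighted $L^2$-norm of a test form $u$. The Hardy inequality shows that small balls about the $p_i$ contribute little to this norm, and the large Higgs field does the same for the transverse part of $u$. What remains is a real $1$-form, to which Lemma~\ref{lem:abelian} applies. Since the resulting solution comes from a single elliptic system on $M$, its smoothness also needs no gauge fixing theorem.

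Several ingredients are borrowed. Solving in the image of the adjoint operator goes back to Taubes (\cite{JT}). On $\R^3$, where there is no Ricci term, a single global Lax--Milgram argument is used, for instance, by Sun and Wang (\cite{SW}). The role of $d+d^*$ and of a vanishing Betti number appears in \cite{Oliveira} and \cite{WK}. Weighted duality is H\"ormander's method (\cite{Hormander}), and Lemma~\ref{lem:liouville} is an energy argument of Saint-Venant type (\cite{Oleinik}). The radial gauge in Section~\ref{sec:dirac}, the error estimate, the derivative bound in Theorem~\ref{thm:inverse} and the contraction follow \cite{WK} closely. We include their proofs, so no result of \cite{WK} is assumed.

\section{Preliminaries}\label{sec:prelim}

From now on $M$ and the points are as in Theorem~\ref{thm:main}. The surface $\Sigma$ is connected: otherwise a line joining two ends would have intersection number $\pm1$ with a component of $\Sigma$, contrary to $b^2(M)=0$. We put
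\[
 S=\{p_1,\dots,p_n\},\qquad r=\min\{1,\dist(\cdot,S)\},\qquad h=e^{\tau\rho},
\]
where $0<\tau<\sqrt{\mu_1}$. The norm $\|\cdot\|$ is that of $L^2(M)$, and $\Delta=d^*d$. Constants $C$ may depend on $\tau$, but not on $m$.

Besides Rellich's theorem and the interior $L^p$ and Schauder estimates, we use three standard facts. Their constants are uniform because $M$ has bounded geometry.
\begin{itemize}
\item \emph{Kato's inequalities}: $|d|\xi||\le|\nabla_A\xi|$ and, weakly, $\Delta|\xi|\le|\nabla_A^*\nabla_A\xi|$.
\item \emph{The Sobolev and Hardy inequalities}, which by Kato's inequality read
\begin{equation}\label{eq:SH}
 \|\xi\|_{L^6}+\|r^{-1}\xi\|\le C(\|\nabla_A\xi\|+\|\xi\|),
\end{equation}
with $C$ independent of the connection.
\item \emph{The local maximum principle} (\cite[Theorem~8.17]{GT}): if $y\ge0$ is Lipschitz and $\Delta y\le q$ weakly on the unit ball $B$ about $x$, then
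\begin{equation}\label{eq:LMP}
 y(x)\le C(\|y\|_{L^2(B)}+\|q\|_{L^2(B)}).
\end{equation}
\end{itemize}

\subsection{Deformation Operators}

In this subsection, we record the Weitzenb\"ock formulas and a duality principle for a smooth configuration $(A,\Phi)$.

Let $e=*F_A-d_A\Phi$. A \emph{pair} is a $\mathfrak g_P$-valued $1$-form together with a section, $\xi=(a,\varphi)$. The configuration $(A,\Phi)+\xi$ is a monopole exactly when
\begin{equation}\label{eq:bog}
 e+d_2\xi+Q(\xi,\xi)=0,\qquad d_2\xi:=*d_Aa-d_A\varphi+[\Phi,a],
\end{equation}
where $Q$ is the symmetric bilinear map with $Q(\xi,\xi)=\frac12*[a\wedge a]-[a,\varphi]$.

A covector $\alpha$ acts on pairs by $c(\alpha)\xi=(*(\alpha\wedge a)-\varphi\alpha,\langle\alpha,a\rangle)$. This is quaternion multiplication of $a-\varphi$ by $\alpha$ on the left. So the actions $c_1,c_2,c_3$ of an oriented orthonormal coframe are skew, square to $-1$, anticommute, and satisfy $c_1c_2=c_3$. Put
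\[
 \cD\xi=\sum_jc_j\nabla_{A,j}\xi=(*d_Aa-d_A\varphi,-d_A^*a),\qquad D_\pm=\cD\pm\ad\Phi .
\]
The operators $D_+$ and $D_-$ are elliptic and formally adjoint to each other. Writing $d_1^*\xi=-d_A^*a+[\Phi,\varphi]$, we have $D_+=(d_2,d_1^*)$ and $d_2^*u=D_-(u,0)$.

For a $\mathfrak g_P$-valued $1$-form $b$, let $c(b)=\sum_jc_j\ad(b_j)$. Then $\cD^2=\nabla_A^*\nabla_A+\Ric+c(*F_A)$, where $\Ric$ acts on the $1$-form component, and $[\cD,\ad\Phi]=c(d_A\Phi)$. Hence
\begin{equation}\label{eq:W}
 D_\mp D_\pm=\nabla_A^*\nabla_A-(\ad\Phi)^2+\Ric+c(*F_A\pm d_A\Phi).
\end{equation}
Applying $D_+D_-$ to $(u,0)$ and reading off the two components, we see that $d_2d_2^*-\nabla_A^*\nabla_A$ has order zero, and that $d_1^*d_2^*$ has order zero with
\begin{equation}\label{eq:d1d2}
 |d_1^*d_2^*u|\le C|e||u|.
\end{equation}

Everything in this subsection also applies to real-valued forms, with the trivial connection and $\Phi=0$. We call this the \emph{abelian case}, and there we write $\partial v=(*dv,-d^*v)$ in place of $d_2^*v$.

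\begin{lemma}[Weighted Weitzenb\"ock Inequality]\label{lem:W}
Let $V_\pm=(1+|*F_A\pm d_A\Phi|)^{1/2}$. For every locally Lipschitz $k>0$ and every pair $\xi$ of class $L^2_{1,loc}$,
\[
 \|k\nabla_A\xi\|+\|k[\Phi,\xi]\|\le C\big(\|kD_\pm\xi\|+\|(|dk|+kV_\pm)\xi\|\big),
\]
where $C$ depends only on $M$.
\end{lemma}
\begin{proof}
If $\xi$ has compact support, integrating \eqref{eq:W} gives the case $k=1$, since $\Ric$ is bounded. Apply this case to $k\xi$; moving $k$ past $\nabla_A$ or $D_\pm$ costs $|dk||\xi|$. For general $\xi$, multiply by compactly supported cut-offs $\eta_j\nearrow1$ with $|d\eta_j|\le1$. The extra terms are bounded by $C\|k\xi\|$, and $V_\pm\ge1$.
\end{proof}

\begin{lemma}[Duality]\label{lem:dual}
Let $w>0$ be continuous, and suppose that
\[
 \|w^{-1}h^{-1}u\|\le C_0\|h^{-1}d_2^*u\|
\]
for all compactly supported smooth $1$-forms $u$. Then to each $1$-form $f$ with $whf\in L^2$ one can assign, linearly, a $1$-form $u$ such that $\xi=h^{-2}d_2^*u$ satisfies
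\[
 d_2\xi=f,\qquad \|h\xi\|\le C_0\|whf\|,\qquad\|w^{-1}h^{-1}u\|\le C_0\|h\xi\|.
\]
In particular $u$ solves the second-order elliptic system $d_2h^{-2}d_2^*u=f$, so $\xi$ is smooth wherever $f$ is.
\end{lemma}
\begin{proof}
Complete the compactly supported smooth $1$-forms in the norm $\|h^{-1}d_2^*u\|$. By hypothesis, the completion is a Hilbert space of $L^2_{loc}$ forms on which the same inequality holds, and $u'\mapsto\int\langle f,u'\rangle$ is a functional on it of norm at most $C_0\|whf\|$. Let $u$ represent this functional. Then $\int\langle\xi,d_2^*u'\rangle=\int\langle f,u'\rangle$ for all $u'$, and $\|h\xi\|$ is the norm of $u$.
\end{proof}

\subsection{Analysis on the Cylindrical End}

In this subsection, we prove the inequality for real $1$-forms. The assumption $b^1(M)=0$ is used only in the following lemma.

\begin{lemma}\label{lem:liouville}
A real $1$-form $v$ on $M$ with $\partial v=0$ and $h^{-1}v\in L^2$ vanishes.
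\end{lemma}
\begin{proof}
The form is smooth, and $v=dy$ with $y$ harmonic because $b^1(M)=0$. Let $E(R)=\int_{\{\rho\le R\}}|dy|^2$. For large $R$, let $\nu$ be the outward unit normal of $\Sigma_R=\{\rho=R\}$, and let $\bar y$ be the mean of $y$ over $\Sigma_R$. The surface $\Sigma_R$ is connected, and its first eigenvalue tends to $\mu_1$. Since $\int_{\Sigma_R}\partial_\nu y=0$, Green's formula and the Poincar\'e inequality give
\[
 E(R)=\int_{\Sigma_R}(y-\bar y)\,\partial_\nu y
 \le\frac{1+o(1)}{2\sqrt{\mu_1}}\int_{\Sigma_R}|dy|^2
 =\frac{1+o(1)}{2\sqrt{\mu_1}}\,E'(R).
\]
If $v\ne0$, then $E$ grows faster than $e^{2\tau'R}$ for every $\tau'<\sqrt{\mu_1}$. This contradicts $E(R)\le e^{2\tau R}\|h^{-1}v\|^2$.
\end{proof}

\begin{lemma}[Abelian Inequality]\label{lem:abelian}
Let $\epsilon>0$. If $s>0$ is small enough, then every compactly supported smooth real $1$-form $v$ satisfies
\begin{equation}\label{eq:abelian}
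 \|h^{-1}v\|\le s^{-1}\|h^{-1}\partial v\|_{L^2(\{r\ge s\})}+\epsilon\|h^{-1}\nabla v\|.
\end{equation}
Consequently, for all such $v$,
\begin{equation}\label{eq:abelian2}
 \|h^{-1}v\|\le C\|h^{-1}\partial v\|.
\end{equation}
\end{lemma}
\begin{proof}
Lemma~\ref{lem:W} with $k=h^{-1}$ gives
\begin{equation}\label{eq:grad}
 \|h^{-1}\nabla v\|\le C(\|h^{-1}\partial v\|+\|h^{-1}v\|).
\end{equation}
So \eqref{eq:abelian2} follows from \eqref{eq:abelian} with a small $\epsilon$. We prove \eqref{eq:abelian} in two steps.
\begin{steps}
\item \textbf{Forms supported far out.} For the product metric, $\cD=c(d\rho)(\partial_\rho+\mathcal B)$, where $\mathcal B$ is a self-adjoint operator on $\Sigma$. Its square is the Hodge Laplacian of $\Sigma$, acting on two functions and a $1$-form. On an oriented surface, the positive eigenvalues on $1$-forms are eigenvalues on functions. Hence every nonzero eigenvalue of $\mathcal B$ has modulus at least $\sqrt{\mu_1}$. For $z=h^{-1}(v,0)$ supported on the cylinder, we get, in the product metric,
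\begin{align*}
 \|h^{-1}\partial v\|^2&=\|(\partial_\rho+\mathcal B+\tau)z\|^2=\|\partial_\rho z\|^2+\|(\mathcal B+\tau)z\|^2\\
 &\ge\min\{\tau,\sqrt{\mu_1}-\tau\}^2\|z\|^2,
\end{align*}
since the cross term is a total $\rho$-derivative. On $\{\rho>R\}$, replacing $g_C$ by $g$ changes $\partial v$ by $O(e^{-\delta R})(|v|+|\nabla v|)$, and \eqref{eq:grad} allows us to absorb this. Thus, for a fixed large $R$, inequality \eqref{eq:abelian2} holds for all $v$ supported in $\{\rho>R\}$. We take $R$ so large that $r=1$ there.

\item \textbf{Compactness.} If \eqref{eq:abelian} fails for arbitrarily small $s$, there are $s_j\to0$ and $v_j$ with
\[
 \|h^{-1}v_j\|=1,\qquad\|h^{-1}\nabla v_j\|\le\epsilon^{-1},\qquad
 \|h^{-1}\partial v_j\|_{L^2(\{r\ge s_j\})}\le s_j.
\]
A subsequence converges, weakly in $L^2_{1,loc}(M)$ and strongly in $L^2_{loc}(M)$, to some $v$ with $h^{-1}v\in L^2$. The form $\partial v$ lies in $L^2_{loc}(M)$ and vanishes off the finite set $S$, so it vanishes on $M$. By Lemma~\ref{lem:liouville}, $v=0$.

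Now apply (1) to $\eta v_j$, where $\eta$ is a cut-off supported in $\{\rho>R\}$ and equal to $1$ on $\{\rho\ge R+1\}$. We obtain
\[
 1=\|h^{-1}v_j\|\le Cs_j+C\|v_j\|_{L^2(\{\rho\le R+1\})}\longrightarrow0,
\]
which is absurd.\qedhere
\end{steps}
\end{proof}

\section{Dirac Monopoles}\label{sec:dirac}

In this section, we construct the Dirac monopole with a pole of charge one at each $p_i$. We correct the connection and the Higgs field together, so no periods have to be computed.

Let $T=(T_1,T_2,T_3)$ be an oriented orthonormal basis of $\su(2)$ with $[T_1,T_2]=-T_3$ and its cyclic permutations. The bracket is then minus the cross product. On $\R^3\setminus\{0\}$, write $\hat x=x/|x|$, let $*_0$ be the Euclidean Hodge star, and put
\[
 A_{WY}=-|x|^{-1}(\hat x\times T)\cdot dx.
\]
The section $\hat x\cdot T$ is parallel for this connection, and $F_{A_{WY}}=*_0d(-|x|^{-1})\,\hat x\cdot T$.

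We use oriented normal coordinates $x$ on small disjoint balls $B_i$ about the $p_i$. There $r=|x|$ and $*-*_0=O(r^2)$. Put $\kappa=4\pi n/\vol(\Sigma)$.

\begin{theorem}[Dirac Monopoles]\label{thm:dirac}
There is a principal $\SU(2)$-bundle $P\to M$, trivialized over each $B_i$, and on $M\setminus S$ there are a smooth unit section $\hat\sigma$ of $\mathfrak g_P$, a smooth connection $A_D$ and a smooth function $\phi_D$, with the following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\nabla_{A_D}\hat\sigma=0$ and $F_{A_D}=*d\phi_D\,\hat\sigma$.
\item On $B_i\setminus\{p_i\}$ we have
\[
 \hat\sigma=\hat x\cdot T,\qquad A_D=A_{WY}+a_i\hat\sigma,\qquad\phi_D=m_i-r^{-1}+\psi_i,
\]
where $m_i\in\R$, $|a_i|+|\psi_i|\le Cr$ and $|d\psi_i|\le C$.
\item The function $\phi_D-\kappa\rho$ and its differential decay exponentially along the end.
\end{enumerate}
\end{theorem}
\begin{proof}
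\begin{steps}
\item \textbf{A first connection.} The section $\hat x\cdot T$ reduces the trivial $\SU(2)$-bundle over $B_i\setminus\{p_i\}$ to a $\U(1)$-bundle. These extend to one $\U(1)$-bundle over $M\setminus S$, by the Mayer--Vietoris sequence
\[
 H^2(M\setminus S;\Z)\to\bigoplus_iH^2(B_i\setminus\{p_i\};\Z)\to H^3(M;\Z)=0.
\]
Let $P\to M\setminus S$ be the associated $\SU(2)$-bundle, and let $\hat\sigma$ be the unit section defining the reduction. A connection preserving $\hat\sigma$ has curvature $\omega\hat\sigma$ for a closed real $2$-form $\omega$, and adding $b\hat\sigma$ to the connection adds $db$ to $\omega$. We can therefore choose such a connection $A_0$ which equals $A_{WY}$ near each $p_i$, and whose form $\omega_0$ is a constant multiple of $\vol_\Sigma$ for large $\rho$. By Stokes' theorem, the constant is $\kappa$.

\item \textbf{A first Higgs field.} We use the beginning of Hadamard's parametrix (\cite{Hadamard}). Let $\theta=1+O(r^2)$ be the volume density on $B_i$. On $B_i\setminus\{p_i\}$, the Gauss lemma gives $\Delta r^{-1}=r^{-2}\partial_r\log\theta$ and $\Delta r=-2r^{-1}+O(r)$. By the product rule, $\Delta(\theta^{-1/2}r^{-1})=r^{-1}\Delta\theta^{-1/2}$. Hence
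\[
 G_i=\theta^{-1/2}r^{-1}+\tfrac12(\Delta\theta^{-1/2})(p_i)\,r
\]
has bounded Laplacian. Moreover, $G_i-r^{-1}$ is $O(r)$ and has bounded differential.

Choose a smooth $\phi_0$ on $M\setminus S$ which equals $-G_i$ near $p_i$ and $\kappa\rho$ for large $\rho$. Then $f=*\omega_0-d\phi_0$ and $\Delta\phi_0$ are bounded on $M\setminus S$ and are $O(e^{-\delta\rho})$.

\item \textbf{The correction.} In this step take $0<\tau<\min\{\delta,\sqrt{\mu_1}\}$, so that $hf\in L^2$. By \eqref{eq:abelian2}, Lemma~\ref{lem:dual} applies in the abelian case with $w=1$. It gives a real pair $(b,y)$, smooth off $S$, such that $h(b,y)\in L^2$ and $*db-dy=-f$ on $M$. Then $A_D=A_0+b\hat\sigma$ and $\phi_D=\phi_0+y$ satisfy (a).

Applying $d^*$ gives $\Delta y=d^*f$ on $M$. Off $S$, the distribution $d^*f$ is the bounded function $-\Delta\phi_0$. Since $f$ is bounded, cutting off test functions near $S$ shows that this holds across $S$ as well. By interior estimates, $y\in C^1(M)$ and $|y|+|dy|=O(e^{-\tau\rho})$. This proves (c), and also the statement about $\phi_D$ in (b), with $m_i=y(p_i)$.

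\item \textbf{The trivializations.} Since $\phi_D$ is harmonic off $S$, we have $\Delta\psi_i=r^{-2}\partial_r\log\theta$, whose $j$-th derivatives are $O(r^{-1-j})$. Interior estimates on balls of radius $r/2$ give $\nabla^j\psi_i=O(r^{1-j})$. So the closed form
\[
 \omega_i=*d\phi_D-*_0d(-r^{-1})
\]
satisfies $\nabla^j\omega_i=O(r^{-j})$ for all $j\ge0$. Therefore $a_i(x)=\int_0^1t\,\iota_x\omega_i(tx)\,dt$ is smooth on $B_i\setminus\{p_i\}$ and is $O(r)$. Since $\omega_i$ is bounded, the radial homotopy formula gives $da_i=\omega_i$.

The connections $A_D$ and $A_{WY}+a_i\hat\sigma$ now have the same curvature. As the punctured ball is simply connected, they differ by $d\vartheta\,\hat\sigma$ for some function $\vartheta$. A change of trivialization by $\exp(\pm\vartheta\,\hat x\cdot T)$ makes them equal and preserves $\hat x\cdot T$. We use the new trivializations to extend $P$ over $S$.\qedhere
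\end{steps}
\end{proof}

\begin{remark}
From here on we fix any data satisfying (a)--(c), and use nothing else about them. In particular, the Dirac monopole and framings chosen in \cite{WK} are allowed; their function $\phi_D$ is our $\phi_D+1$.
\end{remark}

\section{Approximate Solutions}\label{sec:app}

In this section, we fill in the poles of the monopole $X_D=(A_D,(m+\phi_D)\hat\sigma)$ and estimate the result. Throughout, $m$ is large and
\[
 w=(m^{-2}+r^2)^{1/2},\qquad\text{so that}\qquad\max\{m^{-1},r\}\le w\le\sqrt2,\quad|dw|\le1.
\]

\subsection{PS Monopoles and Pre-gluing}

For $\lambda>0$, the Prasad--Sommerfield monopole (\cite{PS,JT}) is the smooth monopole on Euclidean $\R^3$ given by
\[
 X^\lambda_{PS}=\Big(\Big(\frac{\lambda}{\sinh\lambda|x|}-\frac1{|x|}\Big)(\hat x\times T)\cdot dx,\ \Big(\lambda\coth\lambda|x|-\frac1{|x|}\Big)\hat x\cdot T\Big).
\]
The formula shows that $|F_A|=|d_A\Phi|\le C(\lambda^{-1}+|x|)^{-2}$ for this configuration. For $\lambda|x|\ge1$, it differs from $(A_{WY},(\lambda-|x|^{-1})\hat x\cdot T)$ by $O(\lambda e^{-\lambda|x|})$.

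\begin{definition}[Approximate Solutions]\label{def:app}
Put $\lambda_i=m+m_i$ and $\varepsilon_i=\lambda_i^{-1/2}$, and regard $X_i=X_{PS}^{\lambda_i}$ as a configuration on $P|_{B_i}$. Choose smooth $\chi_i:M\to[0,1]$, equal to $1$ on $B_{\varepsilon_i}(p_i)$ and supported in $B_{2\varepsilon_i}(p_i)$, with $|d\chi_i|\le2/\varepsilon_i$. We set
\[
 (A_\app,\Phi_\app)=\sum_i\chi_iX_i+\Big(1-\sum_i\chi_i\Big)X_D,\qquad e_0=*F_{A_\app}-d_{A_\app}\Phi_\app.
\]
\end{definition}

\subsection{Error Estimates}

\begin{lemma}\label{lem:error}
The error $e_0$ vanishes outside the balls $B_{2\varepsilon_i}(p_i)$, and
\[
 |e_0|\le C,\qquad|F_{A_\app}|+|d_{A_\app}\Phi_\app|\le Cw^{-2}.
\]
\end{lemma}
\begin{proof}
Outside the balls, the approximate solution is the monopole $X_D$. On the annulus $\varepsilon_i\le r\le2\varepsilon_i$, Theorem~\ref{thm:dirac}(b) gives
\[
 |X_D-X_i|\le C(\varepsilon_i+\lambda_ie^{-\sqrt{\lambda_i}})\le C\varepsilon_i.
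\]
Let $\mathcal N$ be either of the maps $(A,\Phi)\mapsto*F_A$ and $(A,\Phi)\mapsto d_A\Phi$. In a trivialization, it is a linear first-order operator plus a pointwise quadratic term. Hence on $B_i$
\begin{equation}\label{eq:interp}
 \mathcal N(A_\app,\Phi_\app)=\chi_i\mathcal N(X_i)+(1-\chi_i)\mathcal N(X_D)+O(1),
\end{equation}
because the remainder lives on the annulus and is at most $C(|d\chi_i||X_D-X_i|+|X_D-X_i|^2)$.

Subtracting the two instances of \eqref{eq:interp}, we find that $e_0=\chi_i(*-*_0)F_{X_i}+O(1)$, where $F_{X_i}$ is the curvature of the connection in $X_i$. This is bounded, since $*-*_0=O(r^2)$ and $F_{X_i}=O(r^{-2})$. The last estimate also follows from \eqref{eq:interp}. Indeed, $|\mathcal N(X_i)|\le Cw^{-2}$, while $|\mathcal N(X_D)|=|d\phi_D|\le Cr^{-2}$ on $M\setminus S$, and $w\le\sqrt2\,r$ outside the balls $B_{\varepsilon_i}(p_i)$.
\end{proof}

\section{Genuine Solutions}\label{sec:genuine}

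In this section, we solve \eqref{eq:bog} at the approximate solution. All operators are now those of $(A_\app,\Phi_\app)$, and $\nabla=\nabla_{A_\app}$. We take $\tau=-\beta/2\in(0,\sqrt{\mu_1})$, so that $h=e^{-\beta\rho/2}$.

\begin{definition}[Weighted Sobolev Spaces]\label{def:spaces}
The spaces $\cH^0_\beta$ of $1$-forms and $\cH^1_\beta$ of pairs are defined by the norms
\[
 \|f\|_{\cH^0_\beta}=\|whf\|,\qquad
 \|\xi\|_{\cH^1_\beta}^2=\|h\xi\|^2+\|wh\nabla\xi\|^2+\|wh[\Phi_\app,\xi]\|^2 .
\]
\end{definition}

In \cite{WK}, the function $r$ in the definition of $w$ is replaced by a fixed comparable function. This changes the norms only by factors bounded independently of $m$.

\subsection{The Linear Equation}

The next estimate is the heart of the proof.

\begin{theorem}[Global Coercivity]\label{thm:coercive}
For large $m$, every compactly supported smooth $\mathfrak g_P$-valued $1$-form $u$ on $M$ satisfies
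\[
 \|w^{-1}h^{-1}u\|\le C\|h^{-1}d_2^*u\|.
\]
\end{theorem}
\begin{proof}
Put $U=\|h^{-1}u\|$ and $N=\|h^{-1}d_2^*u\|$.
\begin{steps}
\item \textbf{Reduction to a bound on $U$.} Since $|e_0|\le C$, Lemma~\ref{lem:W} for $D_-$ with $k=h^{-1}$ and the Hardy inequality \eqref{eq:SH} give
\begin{equation}\label{eq:garding}
 \|h^{-1}\nabla u\|+\|h^{-1}[\Phi_\app,u]\|+\|r^{-1}h^{-1}u\|\le C_1(N+U),
\end{equation}
with $C_1$ independent of $m$. As $r\le w$, it is enough to prove that $U\le CN$.

\item \textbf{Projection to a real form.} Let $\epsilon=1/(12C_1)$, and fix a small $s\le\epsilon$ for which \eqref{eq:abelian} holds. Let $m\ge2/\epsilon$ be so large that, on $\{r\ge s/2\}$, the approximate solution equals $X_D$ and $m+\phi_D\ge m/2$. This is possible because $\phi_D$ is bounded below on that set.

Choose a smooth $\gamma:M\to[0,1]$ with $\gamma=0$ on $\{r\le s/2\}$, $\gamma=1$ on $\{r\ge s\}$ and $|d\gamma|\le4/r$, and put
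\[
 v=\gamma\langle u,\hat\sigma\rangle .
\]
On the support of $\gamma$, the section $\hat\sigma$ is parallel and $[\Phi_\app,u]$ is orthogonal to it. Therefore
\[
 |\nabla v|\le|\nabla u|+4r^{-1}|u|\ \text{ on }M\setminus S,\qquad
 \partial v=\langle d_2^*u,\hat\sigma\rangle\ \text{ on }\{r\ge s\}.
\]
We also have
\[
 |u|\le|v|+\frac2m\,|[\Phi_\app,u]|+\frac sr\,|u|\ \text{ on }M\setminus S.
\]
Indeed, where $r\le s$ the last term suffices. Where $r\ge s$, the first two terms bound the components of $u$ parallel and orthogonal to $\hat\sigma$.

\item \textbf{Absorption.} Multiply the last inequality by $h^{-1}$ and take norms. Estimating $v$ by \eqref{eq:abelian}, and then using \eqref{eq:garding}, we get
\[
 U\le s^{-1}N+\Big(4\epsilon+\frac2m+s\Big)C_1(N+U)\le s^{-1}N+\frac12(N+U).
\]
Thus $U\le(1+2s^{-1})N$, and $s$ does not depend on $m$.\qedhere
\end{steps}
\end{proof}

\begin{theorem}[Right Inverse]\label{thm:inverse}
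For large $m$, the operator $d_2$ has a linear right inverse $\cG:\cH^0_\beta\to\cH^1_\beta$ of norm at most $C$. It has the form $\cG f=h^{-2}d_2^*u$.
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:coercive}, Lemma~\ref{lem:dual} applies. It gives $u$ and $\cG f:=\xi=h^{-2}d_2^*u$ with
\[
 d_2\xi=f,\qquad\|h\xi\|+\|h^{-1}u\|\le C\|f\|_{\cH^0_\beta}.
\]
Since $d_1^*(h^2\xi)=d_1^*d_2^*u$, the bounds \eqref{eq:d1d2} and $|e_0|\le C$ give $|d_1^*\xi|\le C(h^{-2}|u|+|\xi|)$. Hence $\|whD_+\xi\|\le C\|f\|_{\cH^0_\beta}$, and $\xi\in L^2_{1,loc}$ by ellipticity. Now use Lemma~\ref{lem:W} for $D_+$ with $k=wh$. By Lemma~\ref{lem:error}, $|dk|+kV_+\le Ch$, so $\|\xi\|_{\cH^1_\beta}\le C\|f\|_{\cH^0_\beta}$.
\end{proof}

\subsection{Quadratic Terms and the Fixed Point}

\begin{theorem}\label{thm:solution}
For large $m$, there is a smooth pair $\xi$ with $e_0+d_2\xi+Q(\xi,\xi)=0$ and $\|\xi\|_{\cH^1_\beta}\le Cm^{-5/4}$.
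\end{theorem}
\begin{proof}
\begin{steps}
\item \textbf{Two estimates.} By Lemma~\ref{lem:error}, $e_0$ is bounded and is supported on a set of volume $O(m^{-3/2})$, on which $wh=O(m^{-1/2})$. So $\|e_0\|_{\cH^0_\beta}\le Cm^{-5/4}$.

By \eqref{eq:SH}, $\|wh\xi\|_{L^6}\le C\|\xi\|_{\cH^1_\beta}$. Since $w\ge m^{-1}$ and $h\ge1$, this gives
\[
 \|\xi\|_{L^3}\le\|\xi\|^{1/2}\|\xi\|_{L^6}^{1/2}\le Cm^{1/2}\|\xi\|_{\cH^1_\beta}.
\]
H\"older's inequality then yields
\begin{equation}\label{eq:quad}
 \big\|wh|\xi||\xi'|\big\|\le\|wh\xi\|_{L^6}\|\xi'\|_{L^3}\le Cm^{1/2}\|\xi\|_{\cH^1_\beta}\|\xi'\|_{\cH^1_\beta}.
\end{equation}

\item \textbf{Contraction.} Consider $f\mapsto-e_0-Q(\cG f,\cG f)$ on the closed ball of radius $2\|e_0\|_{\cH^0_\beta}$ in $\cH^0_\beta$. By \eqref{eq:quad} and Theorem~\ref{thm:inverse}, its Lipschitz constant is at most $Cm^{1/2}m^{-5/4}$, which is below $\frac12$ for large $m$. It sends $0$ to $-e_0$, so it preserves the ball and has a fixed point $f$. The pair $\xi=\cG f$ solves the equation and obeys the stated bound.

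\item \textbf{Smoothness.} We have $\xi=h^{-2}d_2^*u$, where $u$ solves the elliptic system
\[
 d_2h^{-2}d_2^*u=-e_0-Q(\xi,\xi),
\]
whose coefficients are smooth. Locally $\xi\in L^6$, so the right side is in $L^3$. Hence $\xi\in L^3_1\subset L^p$ for every finite $p$. Repeating the argument gives $\xi\in L^p_1$, so $\xi$ is H\"older continuous. Schauder estimates now show that $\xi$ is smooth.\qedhere
\end{steps}
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Let $\xi=(a,\varphi)$ be given by Theorem~\ref{thm:solution}. By \eqref{eq:bog}, $(A,\Phi)=(A_\app+a,\Phi_\app+\varphi)$ is a smooth monopole, and $\xi$ satisfies the required bound. Three properties remain to be checked.

\paragraph{Mass.} By the Bianchi identity, $\nabla_A^*\nabla_A\Phi=0$. Far along the end, the approximate solution is a monopole too, so $\nabla^*\nabla\Phi_\app=0$ there. Moreover, $|\nabla\Phi_\app|\le C$ and $|\Phi_\app|\le m+C\rho$ there. Expanding $\nabla_A=\nabla+[a,\cdot\,]$ and using Kato's inequality, we obtain, for large $\rho$,
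\[
 \Delta|\varphi|\le|\nabla_A^*\nabla_A\varphi|=|\nabla_A^*\nabla_A\Phi_\app|\le C(m+\rho)(|\nabla a|+|a|+|a|^2)=:q.
\]
For fixed $m$, the function $m+\rho$ is bounded by a multiple of $wh$. So $q\in L^2$, by the definition of $\cH^1_\beta$ and \eqref{eq:quad}. Since also $\varphi\in L^2$, the local maximum principle \eqref{eq:LMP} shows that $\varphi\to0$ as $\rho\to\infty$. By Theorem~\ref{thm:dirac}(c),
\[
 |\Phi|=m+\frac{4\pi n}{\vol(\Sigma)}\,\rho+o(1).
\]
Thus the mass is $m$.

\paragraph{Charge.} Trivialize $P$ over $M$, which is possible because $\SU(2)$ is $2$-connected. For large $R$ we have $|\varphi|<|\Phi_\app|$ on $\{\rho=R\}$, so $\Phi/|\Phi|$ is homotopic to $\hat\sigma$ there. The map $\hat\sigma:M\setminus S\to S^2$ has degree $1$ on a small sphere about each $p_i$. Indeed, it equals $\hat x\cdot T$ in the trivialization over $B_i$, and a change of trivialization over a ball does not affect the degree. The surface $\{\rho=R\}$ is homologous in $M\setminus S$ to the union of these spheres, so the charge is $n$.

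\paragraph{Irreducibility.} Suppose that a gauge transformation other than $\pm1$ fixes $(A,\Phi)$. Its trace-free part is a nonzero parallel section $\zeta$ of $\mathfrak g_P$ commuting with $\Phi$. On the connected surface $\{\rho=R\}$ we then have $\Phi/|\Phi|=\pm\zeta/|\zeta|$, with a fixed sign. The right side extends over $\{\rho\le R\}$, so its degree is zero. This contradicts $n\ge1$, and Theorem~\ref{thm:main} is proved.\qed

\end{document}
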